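\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{geometry}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\herwdisc}{herwdisc}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Hereditary Discrepancies in Different Numbers of Colors: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that $\herdisc(A,b)\le 2a\,\herdisc(A,a)$ for every real matrix $A$ and all $a,b\ge2$. This is the theorem of Doerr and Fouz, with $2$ in place of their constant $2.0005$. A few more lines show that the factor $2a$ can be replaced by $4\lceil a/b\rceil$, which has the right order in both numbers of colors.
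\end{abstract}

\section{Introduction}

The discrepancy of a hypergraph measures how evenly a coloring of its vertices can split all edges at once. The systematic study of this quantity for more than two colors began with Doerr and Srivastav~\cite{DS}. A hypergraph can have a perfect coloring in one number of colors and only poor ones in another~\cite{D02}.

Such examples disappear when all induced subhypergraphs have to be colored well. Doerr~\cite{D04} showed that the \emph{hereditary} discrepancy in $b$ colors is at most $a^2(b-1)$ times the one in $a$ colors. Doerr and Fouz~\cite{DF} lowered this factor to $2.0005\,a$. Their argument, the only one for this bound that we know of, goes through a weighted problem in two colors. For odd $a$, they round the weight digit by digit in base $a$, follow the carries to control the intermediate colorings, and pass to a limit. For even $a$, they invoke a theorem of Beck and Spencer~\cite{BS} and Lov\'asz, Spencer, and Vesztergombi~\cite{LSV}. A theorem from~\cite{DS} then leads from two colors to $b$.

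The proof below needs neither of these theorems, and it involves no digits, limits, or parity cases. We keep the weighted problem from~\cite{DF}, but we bound its worst-case error by a fraction of \emph{itself} plus a known term. A second inequality of this kind settles the case $b\le a$, and division with remainder does the rest. The whole proof consists of Fact~\ref{fact} and Section~\ref{secmain}. Section~\ref{sectight} uses it to answer a question from~\cite{DF} about the dependence on $b$.

\section{Combinatorial Discrepancy Theory}

We fix the notation and collect what the triangle inequality gives.

\subsection{Discrepancies of Hypergraphs and Matrices}

Write $[n]=\{1,\dots,n\}$, and let $\|\cdot\|$ be the maximum norm. Fix a matrix $A\in\R^{m\times n}$. For $S\subseteq[n]$, let $v(S)\in\R^m$ be the sum of the columns indexed by $S$. We call $T\subseteq S$ an \emph{$(x,\varepsilon)$--part} of $S$ if
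\[
 \|v(T)-x\,v(S)\|\le\varepsilon .
\]
The \emph{$c$--color hereditary discrepancy}
\[
 D(c):=\herdisc(A,c)
\]
is the least $\varepsilon$ such that every $S\subseteq[n]$ can be partitioned into $c$ possibly empty $(\frac1c,\varepsilon)$--parts of $S$. In particular, $D(1)=0$. The definition in~\cite{DF} also allows rows to be deleted. It gives the same number, because deleting rows increases no error.

The hereditary discrepancy of a hypergraph $\HH=([n],\EE)$ is that of its incidence matrix. In this case $v(S)=(|S\cap E|)_{E\in\EE}$.

\subsection{Weighted Discrepancies}

For $z\in[0,1]$, let $w(z)$ be the least $\varepsilon$ such that every $S\subseteq[n]$ has a $(z,\varepsilon)$--part. The \emph{hereditary weighted discrepancy} is
\[
 W:=\herwdisc(A,2):=\sup_{z\in[0,1]}w(z).
\]
It is finite, since the choice $T=\emptyset$ shows $w(z)\le\max_S\|v(S)\|$.

The following estimates describe how errors behave when a set is split twice. This is the principle behind the recursive coloring method of~\cite{DS}.

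\begin{fact}\label{fact}
For all $x,y\in[0,1]$ and all positive integers $k,\ell$, the following hold.
\begin{enumerate}
\item[(a)] $w(1-x)=w(x)$ and $w(\frac1k)\le D(k)$.
\item[(b)] $w(xy)\le w(x)+x\,w(y)$.
\item[(c)] $D(k\ell)\le D(k)+\frac1k D(\ell)$.
\item[(d)] $D(k+\ell)\le\max\{D(k)+\frac{\varepsilon}{k},\,D(\ell)+\frac{\varepsilon}{\ell}\}$, where $\varepsilon=w(\frac{k}{k+\ell})$.
\end{enumerate}
\end{fact}

\begin{proof}
The complement in $S$ of an $(x,\varepsilon)$--part is a $(1-x,\varepsilon)$--part. Together with the definitions, this gives (a).

If $T$ is a $(y,\varepsilon)$--part of $S$ and $U$ is an $(x,\delta)$--part of $T$, then $U$ is an $(xy,\delta+x\varepsilon)$--part of $S$, because
\[
 v(U)-xy\,v(S)=\bigl(v(U)-x\,v(T)\bigr)+x\bigl(v(T)-y\,v(S)\bigr).
\]
This proves (b), and it also bounds the errors in the next two constructions. For (c), split $S$ optimally into $\ell$ classes and each of these into $k$. For (d), take a $(\frac{k}{k+\ell},\varepsilon)$--part of $S$, split it optimally into $k$ classes, and split its complement into $\ell$.
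\end{proof}

\section{Discrepancies in Different Numbers of Colors}\label{secmain}

We now prove the main theorem of~\cite{DF} (Theorem~3.1 there), with constant $2$.

\begin{theorem}\label{main}
Every $A\in\R^{m\times n}$ and all integers $a,b\ge2$ satisfy
\[
 \herdisc(A,b)\le 2a\,\herdisc(A,a).
\]
\end{theorem}

From here on, $a\ge2$ is fixed and $h:=D(a)$. We use two lemmas. The statement of the first is Theorem~3.2 of~\cite{DF}, whose proof takes up most of that paper. The second handles small $b$ with some room to spare.

\begin{lemma}\label{weights}
$W\le ah$.
\end{lemma}

\begin{lemma}\label{few}
If $1\le b\le a$, then $D(b)\le 2(1-\frac1b)\,ah$.
\end{lemma}

Before proving them, we deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
We show $D(b)\le2ah$ for all $b\ge1$ by induction. Lemma~\ref{few} covers $b\le a$. For $b>a$, write $b=ak+r$ with $k\ge1$ and $1\le r\le a$. Fact~\ref{fact}(c) and the induction hypothesis give $D(ak)\le h+\frac1aD(k)\le3h$. By Fact~\ref{fact}(d) and the two lemmas,
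\[
 D(b)\le\max\Bigl\{D(ak)+\frac{ah}{ak},\;D(r)+\frac{ah}{r}\Bigr\}
 \le\max\Bigl\{4h,\;\Bigl(2-\frac1r\Bigr)ah\Bigr\}\le 2ah. \qedhere
\]
\end{proof}

\subsection{Arbitrary Weights}

Discarding one class of a good $a$--coloring adds at most $h$ to the error, and it multiplies the error made earlier by $1-\frac1a$.

\begin{proof}[Proof of Lemma~\ref{weights}]
Let $x=1-\frac1a$, so that $w(x)=w(\frac1a)\le h$. As $x\ge\frac12$, every $z\in[0,\frac12]$ equals $xy$ for some $y\in[0,1]$. Hence Fact~\ref{fact}(b) gives $w(z)\le h+xW$. Since $w(1-z)=w(z)$, this bound holds for all $z\in[0,1]$. Thus
\[
 W\le h+\bigl(1-\tfrac1a\bigr)W,
\]
that is, $W\le ah$.
\end{proof}

\subsection{Fewer Colors}

Here we start from an optimal $b$--coloring and let every two classes trade a $\frac1a$ fraction of their contents. This multiplies the old error by $1-\frac ba$.

\begin{proof}[Proof of Lemma~\ref{few}]
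Let $S\subseteq[n]$. Partition $S$ into $(\frac1b,D(b))$--parts $S_1,\dots,S_b$, and each $S_i$ into $(\frac1a,h)$--parts $S_{i1},\dots,S_{ia}$. For all distinct $i,j\in[b]$, move $S_{ij}$ from class $i$ to class $j$. These pieces exist because $b\le a$. Call the resulting partition $T_1,\dots,T_b$.

Class $i$ has lost $b-1$ pieces and gained $b-1$ pieces. So there is a vector $e_i$ with $\|e_i\|\le2(b-1)h$ such that
\[
 v(T_i)=v(S_i)+\frac1a\sum_{j\in[b]}\bigl(v(S_j)-v(S_i)\bigr)+e_i
 =\Bigl(1-\frac ba\Bigr)v(S_i)+\frac1a\,v(S)+e_i .
\]
Equivalently,
\[
 v(T_i)-\tfrac1b\,v(S)=\bigl(1-\tfrac ba\bigr)\bigl(v(S_i)-\tfrac1b\,v(S)\bigr)+e_i .
\]
As $S$ was arbitrary, $D(b)\le(1-\frac ba)D(b)+2(b-1)h$. Solving for $D(b)$ gives the claim.
\end{proof}

\section{A Tight Bound}\label{sectight}

Doerr and Fouz~\cite[Section~5]{DF} raised the question whether the factor $O(a)$ can be improved to $O(a/b)$. It can, provided that $a/b$ is rounded up. The example that shows tightness is a complete hypergraph, as in~\cite{DF}.

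\begin{theorem}\label{tight}
Every $A\in\R^{m\times n}$ and all integers $a,b\ge2$ satisfy
\[
 \herdisc(A,b)\le4\lceil a/b\rceil\,\herdisc(A,a).
\]
For no pair $a,b\ge 2$ can the constant $4$ be replaced by a number below $\frac12$.
\end{theorem}

\begin{proof}
For $i\ge a$, Fact~\ref{fact}(a,b) and Lemma~\ref{weights} give $w(\frac1i)\le w(\frac1a)+\frac1aW\le2h$. Splitting off a single color by Fact~\ref{fact}(d), we obtain
\[
 D(i+1)\le\max\{2h,\;D(i)+2h/i\}\qquad(i\ge a).
\]
Suppose that $b\ge a$, and let $k=\lfloor b/a\rfloor$. Fewer than $a$ such steps lead from $ak$ to $b$, so
\[
 D(b)\le\max\{2h,D(ak)\}+2h/k .
\]
For $k=1$ the right-hand side equals $4h$. For $k\ge2$ it is at most $4h$, because $D(ak)\le3h$ by Fact~\ref{fact}(c) and Theorem~\ref{main}.

If $b<a$, let $\ell=\lceil a/b\rceil$. Merging the classes of an $\ell b$--coloring in groups of $\ell$, as in \cite{D02} and \cite[Lemma~3.3]{DF}, gives $D(b)\le\ell D(\ell b)\le4\ell h$.

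For the last claim, let $\HH=([a],2^{[a]})$. Giving each vertex its own color shows $\herdisc(\HH,a)\le1$. Every $b$--coloring has a class of size $s\ge\lceil a/b\rceil$, and this class is an edge. Hence $\herdisc(\HH,b)\ge(1-\frac1b)s\ge\frac12\lceil a/b\rceil$.
\end{proof}

\section{Summary and Outlook}

The theorem of Doerr and Fouz follows from the triangle inequality and two operations that shrink an existing error: discarding one color class, and trading pieces between classes. The digit rounding of~\cite{BS,LSV,DF} also relies on errors that decay geometrically. What shortens the proof is that we compare the worst case directly with itself, so no intermediate colorings have to be tracked.

By Theorem~\ref{tight}, the largest possible ratio $\herdisc(A,b)/\herdisc(A,a)$ lies between $\frac12\lceil a/b\rceil$ and $4\lceil a/b\rceil$. We have not determined its exact value, nor the best constant in Lemma~\ref{weights}.

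\end{document}
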